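# Negative edge correlation on the complete graph for every edge count and every fugacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that distinct edges are negatively correlated in a uniform forest of $K_n$ with $k$ components, and in a uniform connected spanning subgraph of $K_n$ with excess $k$, for all admissible $n$ and $k$. This answers two questions of Tang and Zhang. Both statements are cases of one theorem, which also covers the random-cluster model with $q\le1$ conditioned on its number of edges. We then prove negative edge correlation for weighted connected subgraphs and weighted forests of $K_n$, for every $n$ and every common edge weight. No machine computation is used.

## 1. Introduction

All graphs are simple graphs on the vertex set $[n]$. We write $|G|$ for the number of edges, $k(G)$ for the number of components, and $N=\binom n2$.

Consider a random graph whose law is invariant under relabelling. Let $p_0$, $p_1$ and $p_2$ be the probabilities that it contains, respectively, a given edge, two given adjacent edges, and two given disjoint edges. *Pairwise negative correlation* (p-NC) means that $p_1\le p_0^2$ and $p_2\le p_0^2$.

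Negative edge correlation is conjectured on every finite graph for random forests, for random connected spanning subgraphs, and for the random-cluster weights $q^{k(G)}\lambda^{|G|}$ with $q<1$ [K, GW].

### Previous results on $K_n$

**Fixed number of edges.** Tang and Zhang [TZ, Parts II and III] proved p-NC for uniform $k$-component forests and for uniform connected graphs with $n+k$ edges, when $k$ is fixed and $n\ge n_0(k)$. They also treat forests with $k\le4$ for all $n$. They close each of the two parts by asking whether p-NC holds for all admissible $(n,k)$.

**Connected graphs with weight $\lambda^{|G|}$.** The case of $\lambda=1$ and large $n$ is [TZ, Part I]. Çiçeksiz and Ravichandran [CR] proved p-NC for all $n$ when $\lambda\ge1$, both for this model and for the random-cluster model with $0<q<1$. Asymptotic results for regular graphs of high degree are in [TZ2].

**Forests with weight $\lambda^{|G|}$ (the arboreal gas).** For $\lambda=1$, Stark [S] proved p-NC for large $n$, and Gupta [G] proved it for all $n$ with computer assistance. Regimes of small and large $\lambda$ are treated in [H, CR]. As noted in [CR], Stark's proof extends to fixed $\lambda$ and $n\ge n_0(\lambda)$. The general case on $K_n$ is listed there as open.

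### New results

**Theorem 1.** Let $n\ge4$, $0\le m\le N$ and $\omega:[n]\to[0,\infty)$. Choose a graph $G$ with exactly $m$ edges with probability proportional to $\omega(k(G))$, assuming that the total weight is positive. Then $p_2\le p_0^2$. If $\omega$ is nonincreasing, then
$$p_1\le p_2\le p_0^2 .$$

**Corollary.** The following measures on $K_n$ satisfy p-NC whenever they are defined:

1. the uniform forest with $k$ components;
2. the uniform connected spanning subgraph with excess $k$;
3. the random-cluster measure with $0<q\le1$, conditioned to have $m$ edges.

For (1), take $m=n-k$ and $\omega(j)=\mathbf 1_{j\le k}$. A graph with $n-k$ edges has at least $k$ components, with equality exactly for forests. For (2), take $m=n+k$ and $\omega(j)=\mathbf 1_{j=1}$. For (3), take $\omega(j)=q^j$.

Items (1) and (2) answer both questions of [TZ]. The bound is sharp, since $p_2=p_0^2$ for uniform spanning trees. For adjacent edges some hypothesis on $\omega$ is needed: a uniform triangle in $K_5$ has $p_1=1/10>9/100=p_0^2$.

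Negative correlation is not preserved by mixing over $m$, so the next two theorems require separate arguments.

**Theorem 2.** For every $n\ge4$ and every $\lambda>0$, the measure on connected graphs with weights $\lambda^{|G|}$ satisfies $p_1\le p_2<p_0^2$. In particular, $G(n,p)$ conditioned to be connected satisfies p-NC for every $p\in(0,1)$.

**Theorem 3.** For every $n\ge4$ and every $\lambda>0$, the measure on forests with weights $\lambda^{|G|}$ satisfies $p_1\le p_2<p_0^2$.

For $n\le2$, p-NC is vacuous. For $n=3$ it holds in all three settings, because
$$\frac{m(m-1)}6\le\frac{m^2}9,\qquad(1+\lambda)(3+\lambda)<(2+\lambda)^2,\qquad1+3\lambda+3\lambda^2<(1+2\lambda)^2 .$$

Theorem 1 uses the link between edge correlations and degree variance from [TZ]. We replace asymptotic enumeration by an exact comparison of that variance with a sum over bridges. Theorem 2 uses the Brunn–Minkowski inequality, and Theorem 3 uses a recurrence for Hermite polynomials. Cao and Fu [CF] proved the analogue of $p_1\le p_2$ for forests and connected subgraphs of complete bipartite graphs.

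## 2. A fixed number of edges

For a graph $G$ with degrees $d_v$ and average degree $\bar d$, put
$$V(G)=\sum_v(d_v-\bar d)^2 .$$
Let $m(A)$ be the number of edges inside a vertex set $A$. Deleting a bridge splits its component into two sides. Put
$$S(G)=\sum_{(A,B)}\frac{2m(A)}{|A|}\,\bigl(|A|-|B|-1\bigr),$$
where the sum runs over all bridges and both orderings $(A,B)$ of their sides.

### 2.1 A switching argument

**Lemma 4.** In the setting of Theorem 1,
$$n(n-1)(n-2)(n-3)\,(p_2-p_1)\le \mathbb E\,S(G).$$
If $\omega$ is nonincreasing, then also $p_2\ge p_1$.

*Proof.* Let $Z$ be the total weight, and fix distinct vertices $u,v,x,y$. Then
$$p_2-p_1=\mathbb P(ux,vy\in G)-\mathbb P(ux,uy\in G).$$
Graphs containing both $uy$ and $vy$ cancel, so
$$Z(p_2-p_1)=\sum_H\bigl[\omega(k(H+vy))-\omega(k(H+uy))\bigr].$$
Here $H$ has $m-1$ edges, contains $ux$, and contains neither $uy$ nor $vy$. A summand vanishes unless $y$ is connected in $H$ to exactly one of $u,v$.

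Let $\mathcal H_k$ be the set of all graphs with $m-1$ edges and $k+1$ components that contain $ux$ and have $u,v$ in different components. Let $a_k$ and $b_k$ count its members in which $y$ is connected to $u$ and to $v$, respectively. Let $a_k'$ and $b_k'$ count its members containing the edge $uy$ and the edge $vy$, respectively. Then
$$Z(p_2-p_1)=\sum_{k=1}^{n-1}\bigl(\omega(k)-\omega(k+1)\bigr)D_k,\qquad D_k=(a_k-a_k')-(b_k-b_k').\tag{1}$$

Take $H\in\mathcal H_k$ in which $y$ is connected to $v$. Let $Y$ be the component of $H-v$ containing $y$. Replace each edge $vz$ with $z\in Y$ by $uz$. The new graph lies in $\mathcal H_k$, and in it $y$ is connected to $u$.

This map is injective, because $Y$ is recovered as the component of $y$ after deleting $u$. The image contains $uy$ if and only if $H$ contains $vy$. Hence $D_k\ge0$ and $a_k'\ge b_k'$, that is,
$$0\le D_k\le a_k-b_k .$$
With (1), this proves the second assertion. For arbitrary $\omega\ge0$ it gives
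$$Z(p_2-p_1)\le\sum_k\omega(k)(a_k-b_k).\tag{2}$$

Summing over all choices of $(u,v,x,y)$ gives
$$n(n-1)(n-2)(n-3)(a_k-b_k)=\sum_H\sum_{(A,B)}2m(A)\,|B|\,\bigl[(|A|-2)-(|B|-1)\bigr].$$
Now $H$ runs over all graphs with $m-1$ edges and $k+1$ components, and $(A,B)$ over ordered pairs of distinct components of $H$. There are $|A||B|$ ways to add a bridge between $A$ and $B$. The right side is therefore the sum of $S(G)$ over all graphs with $m$ edges and $k$ components. Substituting in (2) finishes the proof. ∎

### 2.2 Bridges and degree variance

**Lemma 5.** Let $K$ be uniform among the connected graphs with $n\ge4$ vertices and a given number of edges. Then
$$\mathbb E\,S(K)\le(n-3)\,\mathbb E\,V(K).$$

*Proof.* Let $K^\circ$ be $K$ with all its bridges deleted. We prove the inequality conditionally on $K^\circ$, and all expectations in this proof are conditional.

Call the components of $K^\circ$ *pieces*. Let piece $i\in[r]$ have $n_i$ vertices and $m_i$ edges. Pieces are bridgeless, so either $(n_i,m_i)=(1,0)$ or $m_i\ge n_i\ge3$. If $r=1$ then $S(K)=0$, so assume $r\ge2$. Put
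$$t=r-1,\qquad m^\circ=\sum_im_i,\qquad R=\sum_im_i\Bigl(\frac1{n_i}-\frac1n\Bigr).$$

The bridges form a uniformly chosen set of $t$ edges joining the pieces into a tree. By the weighted Cayley formula, the generating polynomial of these edge sets by vertex degrees is
$$\Bigl(\sum_vz_v\Bigr)^{r-2}\prod_{i=1}^r\ \sum_{v\in\text{piece }i}z_v.\tag{3}$$

*Step 1: the mean of $V$.* By (3), the degree vector of $K$ has the following law. Start with the degrees of $K^\circ$. Add $1$ at a uniform vertex of each piece, and add $1$ at each of $r-2$ uniform vertices of $[n]$, all choices being independent.

The quantity $V$ is the squared norm of the projection of this vector orthogonally to the constants. Each of the last $r-2$ increments has a projection with mean zero and squared norm $1-1/n$. Writing $d_v^\circ$ for the degrees in $K^\circ$, we get
$$\mathbb EV(K)=\sum_v(d^\circ_v)^2+4\sum_i\frac{m_i}{n_i}+r-\frac{(2m^\circ+r)^2}n+(r-2)\Bigl(1-\frac1n\Bigr).$$
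Equivalently,
$$\mathbb EV(K)=V(K^\circ)+4R-\frac{4tm^\circ}n+\frac{t(2n-t-3)}n.\tag{4}$$

*Step 2: the mean of $S$.* Write $n_I=\sum_{i\in I}n_i$. By (3), the pieces indexed by a nonempty set $I$ can be joined into a tree in $n_I^{|I|-2}\prod_{i\in I}n_i$ ways. Hence
$$\mathbb ES(K)=2\sum_{I,J}W_{I,J}\Bigl(\sum_{i\in I}m_i+|I|-1\Bigr)(n-1-2n_J),\qquad W_{I,J}=\frac{n_I^{|I|-2}\,n_J^{|J|-1}}{n^{r-2}},$$
where $(I,J)$ runs over ordered partitions of $[r]$ into two nonempty sets.

Put $A_I(x)=x(x+n_I)^{|I|-1}$, with $A_\emptyset=1$. Hurwitz's identities [Hu] state that, for any index set $L$ and with empty parts allowed,
$$\sum_{I\sqcup J=L}A_I(x)A_J(y)=A_L(x+y),\qquad \sum_{I\sqcup J=L}A_I(x)(y+n_J)^{|J|}=(x+y+n_L)^{|L|}.$$
Take the coefficient of $y$ in the first identity. In the second, put $y=0$ and remove the term $J=\emptyset$. With $L=[r]\setminus\{i\}$ and $x=n_i$, this gives
$$\sum_{I\ni i}W_{I,J}=\frac1{n_i}+\frac{t-1}n,\qquad\sum_{I\ni i}n_JW_{I,J}=\frac n{n_i}-1.$$
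With $L=[r]$, the coefficients of $x^2$ give
$$\sum_{I,J}(|I|-1)W_{I,J}=\frac3n\binom t2,\qquad\sum_{I,J}(|I|-1)n_JW_{I,J}=\binom t2.$$
Therefore
$$\mathbb ES(K)=\frac{2(n-1)tm^\circ}n-2(n+1)R+\frac{(n-3)t(t-1)}n.\tag{5}$$

*Step 3: comparison.* Put $\eta=4/(n-3)$. By (4) and (5),
$$n\Bigl(\mathbb EV(K)-\frac{\mathbb ES(K)}{n-3}\Bigr)=nV(K^\circ)+(6+2\eta)nR-(6+\eta)tm^\circ+2t(n-t-1).\tag{6}$$
Let $x_i=m_i/n_i$. Replacing each degree of $K^\circ$ by the average $2x_i$ over its piece cannot increase $V$, so
$$nV(K^\circ)\ge4\sum_{i<j}n_in_j(x_i-x_j)^2.$$
The other terms in (6) are also sums over pairs:
$$nR=\sum_{i<j}(x_in_j+x_jn_i),\qquad tm^\circ=\sum_{i<j}(x_in_i+x_jn_j),\qquad t(n-t-1)=\sum_{i<j}(n_i+n_j-2).$$
So (6) is at least $\sum_{i<j}\Phi_{ij}$, where
$$\Phi_{ij}=4n_in_j(x_i-x_j)^2-(6+\eta)(x_i-x_j)(n_i-n_j)+\eta(x_in_j+x_jn_i)+2(n_i+n_j-2).$$
We check that $\Phi_{ij}\ge0$. By symmetry we may assume $n_i\ge n_j$.

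- If $n_i=n_j=1$, then $\Phi_{ij}=0$.
- If $n_j=1<n_i$, then $x_j=0$ and $x_i\ge1$. Also $\eta(n_i-2)\le4$, because $n_i\le n-1$. Thus
$$\Phi_{ij}\ge4n_ix_i^2-6x_i(n_i-1)-4x_i+2(n_i-1)=(x_i-1)\bigl(n_i(4x_i-2)+2\bigr)\ge0.$$
- If $n_j\ge3$, then $n\ge6$ and $\eta<2$. With $z=|x_i-x_j|$ we get $\Phi_{ij}\ge n_i(12z^2-8z+2)>0$. ∎

### 2.3 Proof of Theorem 1

Condition on the vertex sets and edge counts of the components of $G$. Each component $K$ is then a uniform connected graph with those parameters. If $K$ has at most three vertices, then $S(K)=0$. Lemma 5 therefore gives
$$\mathbb ES(G)\le(n-3)\,\mathbb E\sum_KV(K)\le(n-3)\,\mathbb EV(G).$$

Put $c_0=p_0(1-p_0)$, and $c_i=p_i-p_0^2$ for $i=1,2$. The average degree is deterministic, so
$$\mathbb EV(G)=n\operatorname{Var}(d_1)=n(n-1)\bigl(c_0+(n-2)c_1\bigr).$$
Lemma 4 now yields $(n-2)(c_2-c_1)\le c_0+(n-2)c_1$.

An edge indicator has zero covariance with the constant $|G|$. This says that $c_0+2(n-2)c_1+\binom{n-2}2c_2=0$. Combining the two relations,
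$$(n-2)c_2\le c_0+2(n-2)c_1=-\binom{n-2}2c_2 .$$
Hence $c_2\le0$. The inequality $p_1\le p_2$ for nonincreasing $\omega$ is part of Lemma 4. ∎

The inequality $p_1\le p_2$ is linear in the measure, so it survives mixing over $m$. For Theorems 2 and 3 it therefore remains to prove $p_2<p_0^2$.

## 3. Connected graphs: proof of Theorem 2

Put $y=1+\lambda$. Let $C_s$ be the total weight of the connected graphs on $s$ labelled vertices, and let $r_s=C_s/(s-1)!$.

For $s\ge2$, fix two vertices $u,v$. Classify connected graphs $G$ by the component of $G-v$ containing $u$. This gives $C_s=\sum_{i=1}^{s-1}\binom{s-2}{i-1}(y^i-1)C_iC_{s-i}$, that is,
$$(s-1)r_s=\sum_{i=1}^{s-1}(y^i-1)r_ir_{s-i},\qquad r_1=1.\tag{7}$$

For a function $f$ of positive integers $s_1,\dots,s_j$, write
$$\langle f\rangle_j=\sum_{s_1+\dots+s_j=n}f(s_1,\dots,s_j)\,r_{s_1}\cdots r_{s_j}.$$
This sum is unchanged when the arguments of $f$ are permuted. By (7),
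$$\langle f(s_1)(s_2-1)\rangle_2=\langle f(s_1)(y^{s_2}-1)\rangle_3.\tag{8}$$
Set
$$M_j=\langle1\rangle_j,\qquad\Gamma=\langle(s_1-1)(s_2-1)\rangle_2 .$$

### 3.1 The covariance

Let $e,f$ be disjoint edges, with indicators $X_e,X_f$. Let $\chi$ be the indicator of connectedness, and put $p=\lambda/y$. For any edge set $F$,
$$\sum_{G\supseteq F}\lambda^{|G|}\chi(G)=p^{|F|}\sum_G\lambda^{|G|}\chi(G\cup F).$$
Consequently
$$C_n\,\mathbb E[X_e/p-1]=\sum_G\lambda^{|G|}\bigl(\chi(G+e)-\chi(G)\bigr)=(n-2)!\,M_2.$$

In the same way, $C_n\,\mathbb E[(X_e/p-1)(X_f/p-1)]$ is the weighted sum of
$$\chi(G+e+f)-\chi(G+e)-\chi(G+f)+\chi(G).$$
This expression is nonzero in only two cases.

- It equals $-1$ if $G$ has two components and both $e$ and $f$ join them. These graphs have total weight $2(n-4)!\,\Gamma$.
- It equals $1$ if $G$ has three components and $G+e+f$ is connected. One component then contains an endpoint of each of $e,f$. These graphs have total weight $4(n-4)!\,\langle s_1-1\rangle_3=\frac43(n-3)!\,M_3$.

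Since $C_n=(n-1)!\,M_1$, the inequality $p_2<p_0^2$ is equivalent to
$$\frac43M_3-\frac{2\Gamma}{n-3}<\frac{n-2}{n-1}\cdot\frac{M_2^2}{M_1}.\tag{9}$$

### 3.2 A Brunn–Minkowski inequality

**Lemma 6.** For every function $g:\{1,\dots,n-1\}\to\mathbb R$,
$$\bigl\langle g(s_1)\bigl(2g(s_1+s_2)-y^{s_2}g(s_1)\bigr)\bigr\rangle_3\le\frac{n-2}{n-1}\cdot\frac{\langle g(s_1)\rangle_2^2}{M_1}.$$

The polytopes in the proof are linear images of those of Stanley and Pitman [SP]. Their relation to the enumeration of connected graphs is known; see also Konvalinka and Pak [KP]. We derive the facts we need.

*Proof.* Put $a_0=t_0=0$. On the open cone where $a_i>ya_{i-1}$ for all $i$, define
$$P_s(a)=\operatorname{vol}\{t\in\mathbb R^{s-1}:\ yt_{i-1}\le t_i\le a_i\ \text{ for }1\le i<s\},\qquad P_1=1.$$
By iterated integration, $P_s$ is a homogeneous polynomial of degree $s-1$.

The derivative $\partial P_s/\partial a_h$ is the volume of the facet $t_h=a_h$. On that facet the constraint $yt_{h-1}\le t_h$ is redundant. Subtracting $y^ia_h$ from $t_{h+i}$ shows that
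$$\frac{\partial P_s}{\partial a_h}=P_h(a_1,\dots,a_{h-1})\;P_{s-h}\bigl((a_{h+i}-y^ia_h)_{1\le i<s-h}\bigr).\tag{10}$$

The point $a_i^*=y^i-1$ lies in the cone and satisfies $a^*_{h+i}-y^ia_h^*=a_i^*$. By (10) and Euler's identity, the numbers $P_s(a^*)$ satisfy the recurrence (7). Hence $P_s(a^*)=r_s$.

Put $\phi(\varepsilon)=P_n(a^*+\varepsilon g)$. Then $\phi(0)=M_1$, and (10) gives $\phi'(0)=\langle g(s_1)\rangle_2$. Differentiating each of the two factors in (10), again by (10), gives
$$\phi''(0)=\bigl\langle g(s_1+s_2)g(s_1)+g(s_1)\bigl(g(s_1+s_2)-y^{s_2}g(s_1)\bigr)\bigr\rangle_3 .$$

The defining inequalities are jointly linear in $(t,a)$. By the Brunn–Minkowski theorem, $\phi^{1/(n-1)}$ is concave near $0$. Thus $\phi(0)\phi''(0)\le\frac{n-2}{n-1}\phi'(0)^2$. ∎

### 3.3 An affine test function

Put $\nu=n-2$. We apply Lemma 6 with
$$g(s)=1+\mu(2s-n),$$
where $\mu\in\mathbb R$ will be chosen later. Write $\alpha=\mu n-1$ and $\beta=1-\mu\nu$. As $\mu$ varies, $(\alpha,\beta)$ runs over the line $\nu\alpha+n\beta=2$.

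Since $g(s)+g(n-s)=2$, we have $\langle g(s_1)\rangle_2=M_2$. So the right side of Lemma 6 equals the right side of (9).

To evaluate the left side, split $y^{s_2}$ as $1+(y^{s_2}-1)$. When $s_1+s_2+s_3=n$, we have $g(s_1+s_2)=2-g(s_3)$ and $\sum_ig(s_i)=2-\alpha$. Symmetrizing gives
$$\bigl\langle g(s_1)\bigl(2g(s_1+s_2)-g(s_1)\bigr)\bigr\rangle_3=\frac{4(2-\alpha)-(2-\alpha)^2}3M_3=\frac{4-\alpha^2}3M_3 .$$

When $s_1+s_2=n$, put $d=s_1-s_2$, so that $\nu^2-d^2=4(s_1-1)(s_2-1)$. By (8) and symmetrization,
$$\langle g(s_1)^2(y^{s_2}-1)\rangle_3=\tfrac12\bigl\langle\nu(1+\mu^2d^2)-2\mu d^2\bigr\rangle_2=\frac{2\Gamma}\nu+\beta^2\Delta,$$
where
$$\Delta=\frac{\langle d^2\rangle_2}{2\nu}=\frac\nu2M_2-\frac{2\Gamma}\nu .$$
By Lemma 6, inequality (9) follows once we find $\mu$ with
$$\alpha^2\frac{M_3}3+\beta^2\Delta<\frac{2\Gamma}{\nu(n-3)}.\tag{11}$$

### 3.4 Two estimates

Let $\theta=1$ for $4\le n\le6$, and $\theta=(2n-9)/(n-3)$ for $n\ge7$. In both cases $\theta\ge1$. We claim that
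$$\Gamma\ge\theta\lambda(n-3)\frac{M_3}3,\qquad\Delta\le L\,\frac{M_3}3,\qquad\text{where }L=\frac{\theta n^2}{2\nu^2}(y^\nu-1).\tag{12}$$

*The bound on $\Gamma$.* By (8),
$$\Gamma=\langle(s_1-1)(y^{s_2}-1)\rangle_3\ge\lambda(n-3)M_3/3.$$
This settles $n\le6$. For $n\ge7$, write $u_i=s_i-1$. By symmetry, (8), and the inequality $y^s-1\ge\lambda s$,
$$\nu\Gamma=2\langle u_1^2u_2\rangle_2\ge2\lambda\langle u_1^2s_2\rangle_3=\frac\lambda3\Bigl\langle\sum_{i\ne j}u_i^2(u_j+1)\Bigr\rangle_3 .$$
Nonnegative integers $a,b$ satisfy $ab(a+b-4)\ge-2$. Since $u_1+u_2+u_3=n-3$, it follows that
$$\sum_{i\ne j}u_i^2(u_j+1)=2(n-3)^2+\sum_{i<j}u_iu_j(u_i+u_j-4)\ge2(n-3)^2-6\ge\nu(2n-9).$$
This proves the first bound.

*The bound on $\Delta$.* By convexity, $\sum_{i=1}^3(y^{s_i}-1)$ is largest at $(s_1,s_2,s_3)=(\nu,1,1)$. Hence (8) gives
$$\frac\nu2M_2=\langle y^{s_2}-1\rangle_3\le(y^\nu-1+2\lambda)\frac{M_3}3 .$$
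With the first bound, this yields
$$\frac{3\Delta}{M_3}\le y^\nu-1+2\lambda\Bigl(1-\frac{\theta(n-3)}\nu\Bigr).$$

- For $4\le n\le6$, the right side is $y^\nu-1+2\lambda/\nu\le(1+2/\nu^2)(y^\nu-1)$. This is at most $L$, because $2\nu^2+4\le n^2$.
- For $n\ge7$, we have $2n-9\ge\nu$, so the right side is at most $y^\nu-1$. This is at most $L$, because $(2n-9)n^2-2\nu^2(n-3)=5n^2-32n+24>0$.

This proves (12).

### 3.5 Conclusion

The minimum of $\alpha^2+L\beta^2$ on the line $\nu\alpha+n\beta=2$ is $4/(\nu^2+n^2/L)$. Choose $\mu$ to attain it. By (12), inequality (11) holds provided that
$$\frac{\theta\lambda}{2\nu}\Bigl(\nu^2+\frac{n^2}L\Bigr)>1 .$$
Put $\gamma=\nu\lambda$, so that $y^\nu\le e^\gamma$. The left side equals
$$\frac{\theta\gamma}2+\frac\gamma{y^\nu-1}\ \ge\ \frac\gamma2+\frac\gamma{e^\gamma-1}=\frac\gamma2\coth\frac\gamma2>1 .$$
This proves (9), and with it Theorem 2. ∎

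## 4. Forests: proof of Theorem 3

Put $w=1/\lambda$. Up to a common factor, a forest $G$ has weight $w^{k(G)}$. Define $H_j$ and $Y_j$ by
$$\sum_{j\ge0}H_j\frac{u^j}{j!}=e^{(n+w)u-wu^2/2},\qquad Y_j=H_j-jH_{j-1},\qquad H_{-1}=0.$$
The $H_j$ are rescaled values of Hermite polynomials, and
$$H_{j+1}=(n+w)H_j-jwH_{j-1}.\tag{13}$$
Hermite polynomials appear in Takács's count of forests [T]. For unweighted forests of complete bipartite graphs, a similar reduction to a quadratic form in two terms of a recurrence is used in [CF].

### 4.1 Exact probabilities

Let $T=ze^T$ be the tree function. The exponential generating function of weighted forests is $e^{w(T-T^2/2)}$. Lagrange inversion reads
$$[z^j]\Psi(T)=[u^j]\,\Psi(u)(1-u)e^{ju}.$$

By (3), the number of trees on $s$ vertices containing a fixed tree on $a$ vertices is $as^{s-a-1}$. The number containing two fixed disjoint edges is $4s^{s-4}$. With $z$ marking the remaining vertices, these counts have exponential generating functions $e^{aT}$ and $4e^{4T}/(1-T)$.

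It follows that the forests on $[n]$ containing a fixed tree on $a$ vertices have total weight
$$(n-a)!\,[z^{n-a}]\;w\,e^{aT}e^{w(T-T^2/2)}=wY_{n-a}.$$
The case $a=1$ is the total weight of all forests.

Two fixed disjoint edges lie either in different trees or in the same tree. The forests containing them therefore have total weight
$$w^2Y_{n-4}+4wH_{n-4}=w\bigl(H_{n-3}-(n-4)H_{n-4}\bigr),$$
where we used (13). Writing $A=H_{n-4}$ and $B=H_{n-3}$, we obtain
$$p_0=\frac{Y_{n-2}}{Y_{n-1}},\qquad p_2=\frac{B-(n-4)A}{Y_{n-1}}.$$

By (13),
$$Y_{n-2}=(w+2)B-(n-3)wA,\qquad Y_{n-1}=(w^2+3w+n)B-(n-3)w(w+1)A.$$
Expanding,
$$\begin{aligned}Y_{n-1}^2(p_0^2-p_2)&=(w+4-n)\bigl(B^2+(n-3)wA^2\bigr)+\bigl(n(n-4)-w^2-3w\bigr)AB\\&=wAB-(n-4-w)\bigl(B^2-AH_{n-2}\bigr).\end{aligned}\tag{14}$$

### 4.2 Positivity

Let $\rho_j=H_j/H_{j-1}$. Then $\rho_1=n+w$ and $\rho_{j+1}=n+w-jw/\rho_j$. By induction, $H_j>0$ and $\rho_j\ge n$ for $1\le j\le n$.

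Put $\delta_j=\rho_j-\rho_{j+1}$. Then $\delta_1=w/\rho_1$, and for $2\le j<n$,
$$\delta_j=\frac w{\rho_j}+\frac{(j-1)w}{\rho_{j-1}\rho_j}\,\delta_{j-1}.$$
With $\delta_0=0$, it follows that $0<\delta_j\le\frac wn(1+\delta_{j-1})$ for $1\le j<n$. If $w<n$, induction gives $\delta_j<w/(n-w)$.

The right side of (14) equals
$$AB\,\bigl[w-(n-4-w)\,\delta_{n-3}\bigr].$$
If $w\ge n-4$, this is positive because $\delta_{n-3}>0$. If $w<n-4$, it is positive because $\delta_{n-3}<w/(n-w)$. Hence $p_2<p_0^2$. ∎

## 5. The unconditioned random-cluster model

Theorems 2 and 3 settle both the connected limit and the forest limit $q\to0$ of the random-cluster model on $K_n$. For positive $q$, Lemma 4 also settles adjacent edges.

**Proposition 7.** For $n\ge4$, $0<q\le1$ and $\lambda>0$, the measure with weights $q^{k(G)}\lambda^{|G|}$ satisfies $p_1\le p_0^2$.

*Proof.* By Brändén and Huh [BH, Theorem 4.10], the polynomial
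$$\sum_Gq^{k(G)}z_0^{N-|G|}\prod_{e\in G}z_e$$
is Lorentzian. It is therefore log-concave on the positive orthant, and by homogeneity its $N$-th root is concave there. Restricting to $z_0=1$, $z_e=\lambda$ and differentiating twice in $\lambda$ gives
$$\mathbb E\bigl[|G|(|G|-1)\bigr]\le\Bigl(1-\frac1N\Bigr)(\mathbb E|G|)^2=N(N-1)p_0^2 .$$
Lemma 4, averaged over $m$, gives $p_1\le p_2$. So the left side is at least $N(N-1)p_1$. ∎

We do not settle the case of disjoint edges in the unconditioned model when $0<q<1$ and $\lambda<1$.
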